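\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rstA}{Theorem \ref{thm:large}}
\newtheorem*{rstB}{Theorem \ref{thm:small}}
\newtheorem*{rstC}{Theorem \ref{thm:half}}

\DeclareMathOperator{\ex}{ex}
\newcommand{\exr}[2]{\ex(n,#1,\textup{rainbow-}#2)}

\title{Generalized rainbow Tur\'an numbers of trees and forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gerbner, M\'esz\'aros, Methuku and Palmer [{\it Electron.\ J.\ Combin.} {\bf 29} (2022)] asked how many copies of a graph $F$ a properly edge-colored graph on $n$ vertices can contain if none of them is rainbow. For a tree on $t$ vertices other than a star or a double star, they proved the lower bound $\Omega(n^{\lceil t/4\rceil})$.

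We determine the order of magnitude for every tree, and more generally for every forest. For a tree of diameter at least five the exponent is $\alpha$, $\alpha-1$ or $\alpha-2$, where $\alpha$ is the independence number, and we give a simple rule that decides among the three. It follows that $\lceil t/4\rceil$ can be replaced by $\lfloor t/2\rfloor$, which is best possible. We also show that the exponent need not be an integer when a rainbow tree is forbidden and a different graph is counted.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,F)$ is the largest number of edges in an $n$-vertex graph with no subgraph isomorphic to $F$. Its asymptotics are given by the Erd\H{o}s--Stone--Simonovits theorem unless $F$ is bipartite; see \cite{FS} for the bipartite case. The problem considered here combines two well-studied variants of this function.

\smallskip

The first variant is due to Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV}. A subgraph of an edge-colored graph is \emph{rainbow} if no color is repeated on its edges. The \emph{rainbow Tur\'an number} $\ex^*(n,F)$ is the largest number of edges in a properly edge-colored $n$-vertex graph in which no copy of $F$ is rainbow. It is at most linear in $n$ when $F$ is a forest.

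\smallskip

In the second variant one counts copies of a graph $H$ instead of edges. The \emph{generalized Tur\'an number} $\ex(n,H,F)$ is the largest number of copies of $H$ in an $n$-vertex graph with no copy of $F$; see \cite{GP} for a survey. Alon and Shikhelman \cite{AS} proved that when $H$ and $F$ are trees, its order of magnitude is an integer power of $n$. Letzter \cite{L} extended this to an arbitrary graph $H$ and a tree $F$.

\smallskip

Gerbner, M\'esz\'aros, Methuku and Palmer \cite{GMMP} introduced the function $\exr{H}{F}$, the largest number of copies of $H$ in a properly edge-colored $n$-vertex graph with no rainbow copy of $F$. They concentrated on the case $H=F$. The questions they left open for even cycles were answered by B.~Janzer \cite{J}, and Gowers and Janzer \cite{GJ} showed that $\exr{K_r}{K_r}=n^{r-1-o(1)}$ for $r\ge4$. For a tree $T$ on $t$ vertices that is neither a star nor a double star, it is shown in \cite{GMMP} that
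\begin{equation}\label{eq:old}
\Omega(n^{\lceil t/4\rceil})=\exr{T}{T}=O(n^{\alpha(T)}),
\end{equation}
where $\alpha(T)$ is the independence number. The same paper gives the order of magnitude for paths, double stars, matchings and unions of two stars. To our knowledge, \eqref{eq:old} has remained the best bound for general trees. A recent theorem of English and Spiro \cite{ES} on counting trees, applied to the family of graphs all of whose proper edge-colorings contain a rainbow $T$, implies that the exponent is an integer, but describes it only implicitly. We do not use that theorem.

\smallskip

We need a few definitions. All forests whose copies we count or forbid have no isolated vertices. We write $P_k$ for the path on $k$ vertices, $S_p$ for the star with $p$ edges, and $S_{p,r}$ for the \emph{double star}, whose two adjacent centers carry $p\ge1$ and $r\ge1$ leaves. In a component that is a single edge, we regard one end as the center and only the other as a leaf. An edge is \emph{inner} if both of its ends have degree at least two. A tree has two disjoint inner edges exactly when its diameter is at least five. If $T$ has diameter four, then its inner edges are $uv_1,\dots,uv_d$ for some $d\ge2$. We call $u$ the \emph{center} of $T$, and let $q(T)$ be the smallest number of leaves adjacent to any $v_i$. Finally, $D(F)$ is the set of vertices that lie in every maximum independent set of a forest $F$.

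\subsubsection*{Main results}

For a star the function is zero, and for a double star it is $\Theta(n)$ \cite{GMMP}. Our first result covers all other trees.

\begin{theorem}\label{thm:trees}
Let $T$ be a tree of diameter at least four with $\ell$ leaves, and let $D=D(T)$. Then $\exr{T}{T}=\Theta(n^{\rho})$, where $\rho=\ell+1-q(T)$ if the diameter is four, and otherwise
\[
\rho=\begin{cases}
\alpha(T) & \text{if $T-D$ has two disjoint edges,}\\
\alpha(T)-2 & \text{if $T-D$ has no edges and $\deg_T(v)\ge3$ for all $v\notin D$,}\\
\alpha(T)-1 & \text{in all other cases.}
\end{cases}
\]
\end{theorem}

All three values occur. The path $P_k$ with $k\ge6$ falls into the first case if $k$ is even and into the last if $k$ is odd, which recovers the exponent $\lfloor k/2\rfloor$ from \cite{GMMP}. If we attach two leaves to each end of $P_5$ and one leaf to its middle vertex, we get a tree with $\alpha=7$ and $\rho=5$. The theorem also gives the optimal form of the lower bound in \eqref{eq:old}.

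\begin{corollary}\label{cor:half}
Every tree $T$ on $t$ vertices other than a star or a double star satisfies
\[
\exr{T}{T}=\Omega(n^{\lfloor t/2\rfloor}).
\]
For each $t\ge5$, this order of magnitude is attained by $P_t$.
\end{corollary}

Theorem \ref{thm:trees} is the connected case of the next two theorems, which together settle the problem for forests.

\begin{theorem}\label{thm:large}
Let $F$ be a forest with two disjoint inner edges, and let $D=D(F)$. Then $\exr{F}{F}=\Theta(n^{\rho})$, where
\begin{itemize}
\item[(i)] $\rho=\alpha(F)$ if $F-D$ has two disjoint edges, unless the edges of $F-D$ are exactly those of a component of $F$ isomorphic to $P_4$;
\item[(ii)] $\rho=\alpha(F)-2$ if $F-D$ has no edges, and every vertex outside $D$ has degree at least three in $F$ or is the center of a component isomorphic to $P_3$;
\item[(iii)] $\rho=\alpha(F)-1$ in all other cases.
\end{itemize}
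\end{theorem}

A forest without two disjoint inner edges consists of stars and at most one further component, which has diameter three or four.

\begin{theorem}\label{thm:small}
Let $F$ be a forest with $\ell$ leaves that is not a star and has no two disjoint inner edges. Let its star components have $s_1\le\dots\le s_m$ edges, where $m\ge0$, and put $s_i=\infty$ for $i>m$. Then $\exr{F}{F}=\Theta(n^{\rho})$, where
\begin{itemize}
\item[(i)] $\rho=\ell+2-s_1-s_2$ if all components are stars;
\item[(ii)] $\rho=\ell+1-\min\{s_1,p+r\}$ if $F$ has a component $T=S_{p,r}$;
\item[(iii)] $\rho=\ell+1-\min\{s_1,q(T)\}$ if $F$ has a component $T$ of diameter four, except that $\rho=\ell+1$ if $s_2=1$ and the center of $T$ is not adjacent to a leaf.
\end{itemize}
\end{theorem}

In view of these results and of Letzter's theorem, one might expect an integer exponent whenever a rainbow tree is forbidden. This is false. Let $H_s$ be the graph obtained from $K_s$ by subdividing every edge once.

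\begin{theorem}\label{thm:half}
If $s\ge5$, then $\exr{H_s}{P_6}=\Theta(n^{s/2})$.
\end{theorem}

\smallskip

\textbf{Outline of the paper.} Section \ref{sec:general} contains a general upper bound and a lemma used in the constructions. Theorems \ref{thm:large} and \ref{thm:small} are proved in Section \ref{sec:forests}, where we also deduce the results on trees. Theorem \ref{thm:half} is proved in Section \ref{sec:cliques}, and Section \ref{sec:open} lists some questions.

\smallskip

\textbf{Notation.} In Sections \ref{sec:general} and \ref{sec:forests}, $F$ is a forest on $t$ vertices, $\alpha=\alpha(F)$, $D=D(F)$, and $\tau=t-\alpha$ is the size of a minimum vertex cover. An \emph{embedding} is an injective homomorphism. We use K\H{o}nig's theorem (see \cite{LP}): in a bipartite graph, a maximum matching and a minimum vertex cover have the same size. In particular, each edge of a maximum matching has exactly one end in any minimum vertex cover. Moreover, a vertex belongs to $D$ if and only if it is in no minimum vertex cover, if and only if some maximum matching misses it. (Thus $D$ is the set of that name in the Gallai--Edmonds decomposition \cite{LP}.)

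Our constructions use the blow-ups of Alon and Shikhelman \cite{AS}. For $U\subseteq V(F)$ and an integer $b$, the \emph{blow-up of $F$ outside $U$} keeps $F[U]$ and replaces each component of $F-U$ by $b$ disjoint copies, each joined to $U$ as the original was. The copies of a vertex $x\notin U$ are $x^1,\dots,x^b$, where the index names the copy of the component. Each vertex or edge of the blow-up lies \emph{over} a vertex or edge of $F$ in the obvious sense. We always take $b=\lfloor n/t\rfloor$. If $F-U$ has $k$ components, then the blow-up has at most $n$ vertices and at least $b^k=\Omega(n^k)$ copies of $F$. When we color a blow-up, every edge that is not mentioned gets a color of its own.

\section{General bounds}
\label{sec:general}

Let $\varphi$ be an embedding of $F$ into a graph $G$. A vertex $x$ of $F$ is \emph{flexible} for $\varphi$ if the images of its neighbors have at least $t^2$ common neighbors in $G$, and \emph{rigid} otherwise. These notions extend the fat and thin pairs of \cite{GMMP}.

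\begin{lemma}\label{lem:flex}
Let $\varphi$ embed $F$ into a properly edge-colored graph $G$, and let $X$ be an independent set of flexible vertices. If $\varphi(F-X)$ is rainbow, then $G$ contains a rainbow copy of $F$.
\end{lemma}

\begin{proof}
We keep $\varphi$ on $F-X$ and choose new images for the vertices of $X$ one at a time. When we reach $x$, at most $t-1$ vertices and at most $t-1$ colors are in use. As the coloring is proper, a given color joins at most $\deg_F(x)\le t-1$ vertices to $\varphi(N(x))$. So at most $(t-1)+(t-1)^2<t^2$ common neighbors of $\varphi(N(x))$ are excluded, and we map $x$ to one that remains. The new edges share a vertex, so their colors are distinct.
\end{proof}

All our upper bounds for forests come from the next proposition. Given an independent set $X$ in $F$, call $Y\subseteq X$ an \emph{obstacle} in $X$ if
\begin{itemize}
\item[(a)] two vertices of $X$ with the same neighborhood are both in $Y$ or both outside $Y$, and
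\item[(b)] $F-(X\setminus Y)$ has two disjoint edges.
\end{itemize}

\begin{proposition}\label{prop:upper}
Let $X$ be an independent set in $F$. If $\alpha(F-Y)\le\beta$ for every obstacle $Y$ in $X$, then $\exr{F}{F}=O(n^\beta)$.
\end{proposition}

\begin{proof}
Let $G$ be a properly edge-colored $n$-vertex graph with no rainbow $F$. Then $G$ has at most $2tn$ edges. Otherwise it has a subgraph of minimum degree at least $2t$, where a rainbow $F$ can be built greedily by adding the vertices in an order in which each has at most one earlier neighbor.

For an embedding $\varphi$ of $F$ into $G$, let $Y$ be the set of rigid vertices in $X$. Clearly $Y$ satisfies (a). If (b) failed, then the edges of $F-(X\setminus Y)$ would pairwise intersect, so their images would have distinct colors, and Lemma \ref{lem:flex} would give a rainbow $F$. Hence $Y$ is an obstacle.

It remains to count the embeddings with a given $Y$. Fix a maximum matching of $F-Y$, say with $k$ edges. There are $O(n)$ choices for the image of each of these edges, and at most $n$ for each other vertex of $F-Y$. By K\H{o}nig's theorem this gives $O(n^{t-|Y|-k})=O(n^{\alpha(F-Y)})$ choices in total. Each vertex of $Y$ is rigid and has all its neighbors outside $Y$, so it then has fewer than $t^2$ possible images.
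\end{proof}

For the lower bounds we must control every copy of $F$ in a blow-up, including those that do not respect the blow-up structure. The following lemma forces such a copy to use prescribed edges.

\begin{lemma}\label{lem:force}
Let $F^*$ be a copy of $F$ in the blow-up of $F$ outside $U$, and suppose that $F^*$ has a vertex over every component of $F$. If $w,w'\in U\cap V(F^*)$ lie in the same component of $F$, then $F^*$ contains a $w$--$w'$ path. This path has an edge over each edge of the $w$--$w'$ path of $F$.
\end{lemma}

\begin{proof}
Each component of $F^*$ lies over a single component of $F$, and the two forests have equally many components. So exactly one component of $F^*$ lies over each component of $F$, and $w,w'$ are joined by a path in $F^*$. This path projects to a $w$--$w'$ walk in the forest $F$, which must use every edge of the $w$--$w'$ path.
\end{proof}

\section{Trees and Forests}
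\label{sec:forests}

We start with three constructions. Fix a minimum vertex cover $W$ of $F$ that contains no leaf. One exists, since a leaf in a cover can be exchanged for its neighbor. We say that an edge has
\begin{itemize}
\item \emph{type 1} if both of its ends are in $W$;
\item \emph{type 2} if it joins a vertex $x\in W$ to a leaf that is the only neighbor of $x$ outside $W$;
\item \emph{type 3} if it is inner and has exactly one end in $W$.
\end{itemize}
Note that every inner edge has type 1 or 3. In \cite{GMMP}, two disjoint inner edges are given the same color and the leaves are duplicated. Our first construction also repeats a color on two edges, but duplicates almost all of a maximum independent set. The vertex cover number prevents new rainbow copies from appearing.

\begin{lemma}\label{lem:two}
Let $e$ and $f$ be disjoint edges, each of type 1, 2 or 3, and let $j$ of them have type 3. If both have type 2, assume that their ends in $W$ are not adjacent. Then $\exr{F}{F}=\Omega(n^{\alpha-j})$.
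\end{lemma}

\begin{proof}
Let $k$ be the number of type 2 edges among $e,f$, and obtain $W_0$ from $W$ by removing the ends of these edges. Then $|W_0|=\tau-k$, and $W_0$ covers all other edges of $F$. Obtain $U$ from $W_0$ by adding the ends of the type 3 edges among $e,f$. The forest $F-U$ has $\alpha+k-j$ vertices and $k$ edges, so it has $\alpha-j$ components. In the blow-up outside $U$, the edges over $e$ or $f$ form a matching. We give all of them color $0$.

Suppose that $F^*$ is a rainbow copy of $F$. It has at most one edge of color $0$, and $W_0$ covers all edges of the blow-up except those over the $k$ edges of type 2. Therefore
\[
\tau\le|W_0\cap V(F^*)|+\min\{k,1\}.
\]
It follows that $k\le1$ and $W_0\subseteq V(F^*)$. It also follows that if $k=1$, then $F^*$ has an edge over the type 2 edge. In particular, $F^*$ has a vertex over every component of $F$.

If $e$ has type 1, then both of its ends are in $W_0$. If $e=wz$ has type 3, with $z\notin W$, then $z$ has a second neighbor $w'\in W$. As $z$ is not a leaf, neither $w$ nor $w'$ is on an edge of type 2, so $w,w'\in W_0$. In both cases $e\in F^*$ by Lemma \ref{lem:force}, and the same applies to $f$. Thus $F^*$ has edges over both $e$ and $f$, a contradiction.
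\end{proof}

Call an edge \emph{critical} if deleting it lowers the vertex cover number. By K\H{o}nig's theorem, this means that it lies in every maximum matching. The next construction adapts the coloring used for paths in \cite{GMMP}.

\begin{lemma}\label{lem:critical}
If $F$ has a critical inner edge, then $\exr{F}{F}=\Omega(n^{\alpha})$.
\end{lemma}

\begin{proof}
Choose a critical inner edge $xy$ with $\deg_F(x)+\deg_F(y)$ as small as possible. Let $U$ be a set of $\tau-1$ vertices covering all other edges. Then $x,y\notin U$, and $F-U$ has $\alpha+1$ vertices and one edge, so it has $\alpha$ components. Pick a neighbor $w\ne y$ of $x$ and a neighbor $w'\neq x$ of $y$. These are distinct vertices of $U$. In the blow-up outside $U$, for each $1\le i\le b$, give $x^iy^i$ color $0$ and give both $wx^i$ and $y^iw'$ color $i$. This coloring is proper.

Suppose that $F^*$ is a rainbow copy of $F$. It has at most one edge over $xy$, and $U$ covers its other edges. As $|U|=\tau-1$, it contains all of $U$ and exactly one edge $x^iy^i$, and this edge is critical in $F^*$. The set $U$ meets every component of $F$. So by Lemma \ref{lem:force}, $x^iy^i$ lies on a $w$--$w'$ path of $F^*$, and hence it is an inner edge of $F^*$. Since $F^*$ is isomorphic to $F$, the choice of $xy$ gives
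\[
\deg_{F^*}(x^i)+\deg_{F^*}(y^i)\ge\deg_F(x)+\deg_F(y).
\]
The right-hand side is the sum of the degrees of $x^i$ and $y^i$ in the whole blow-up. So $F^*$ contains every edge at these two vertices, including both edges of color $i$, a contradiction.
\end{proof}

The third construction concerns the case in which $F-D$ has no edges. Then every vertex outside $D$ has a neighbor in $D$, so $D$ is the only maximum independent set. Consequently,
\begin{equation}\label{eq:unique}
\text{$A=V(F)\setminus D$ is the only minimum vertex cover of $F$, and $A$ is independent.}
\end{equation}
No vertex of $A$ has degree one, since it could be exchanged for its neighbor.

\begin{lemma}\label{lem:degtwo}
Suppose that $F-D$ has no edges, and that some $u\in A$ of degree two lies on an inner edge. Then $\exr{F}{F}=\Omega(n^{\alpha-1})$.
\end{lemma}

\begin{proof}
Let $ux$ be an inner edge, let $y$ be the other neighbor of $u$, and let $w\ne u$ be a neighbor of $x$. Put $U=(A\setminus\{u\})\cup\{x\}$. Then $|U|=\tau$ and the only edge of $F-U$ is $uy$, so $F-U$ has $\alpha-1$ components. In the blow-up outside $U$, give color $0$ to $xw$ and to all the edges $u^iy^i$.

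Suppose that $F^*$ is a rainbow copy of $F$, and let $U^*=U\cap V(F^*)$. We claim that $U^*=U$. If $F^*$ has no edge over $uy$, then $U^*$ covers $F^*$, so $|U^*|\ge\tau$. Otherwise $F^*$ has exactly one such edge $u^iy^i$, and $U^*\cup\{u^i\}$ and $U^*\cup\{y^i\}$ are two different covers of $F^*$ of the same size. By \eqref{eq:unique} they are not minimum, so again $|U^*|\ge\tau$. This proves the claim.

As $U$ meets every component of $F$, Lemma \ref{lem:force} shows that $xw\in F^*$. Hence $F^*$ has no edge over $uy$. But then $U$ is a minimum vertex cover of $F^*$ containing the edge $xw$ of $F^*$, contrary to \eqref{eq:unique}.
\end{proof}

The next lemma relates the constructions to the set $D$.

\begin{lemma}\label{lem:types}
If $F$ has no critical inner edge, then every edge of $F-D$ has type 1 or 2.
\end{lemma}

\begin{proof}
We first show that every vertex $y\notin W\cup D$ is a leaf. Let $M$ be a maximum matching. It covers $y$, by an edge $e$, say. Suppose that some maximum matching $M'$ avoids $e$. The component of $M\triangle M'$ containing $e$ is a path with an even number of edges, as $F$ is a forest and both matchings are maximum. One end $v$ of this path is missed by $M$, so $v\in D$ and $v\notin W$. The vertices of the path are alternately outside and inside $W$, so the subpath from $v$ to $y$ has even length. Switching $M$ along this subpath gives a maximum matching that misses $y$, which is impossible. So $e$ is critical, and therefore it is not inner. Its other end is in $W$, so $y$ is a leaf.

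Now let $xy$ be an edge of $F-D$ with $x\in W$ and $y\notin W$. Then $y$ is a leaf, and $xy$ lies in every maximum matching. Suppose that $x$ has another neighbor $z\notin W$. If $z\notin D$, then $z$ is also a leaf and $xz$ also lies in every maximum matching, which is absurd. If $z\in D$, take a maximum matching that misses $z$ and replace $xy$ by $xz$. The result misses $y$, a contradiction. Hence $xy$ has type 2.
\end{proof}

We can now prove Theorem \ref{thm:large}. We recall it in short form.

\begin{rstA}
If $F$ has two disjoint inner edges, then $\exr{F}{F}$ has order $n^\alpha$ in case (i), $n^{\alpha-2}$ in case (ii), and $n^{\alpha-1}$ in case (iii).
\end{rstA}

\begin{proof}
We begin with the lower bounds. By Lemma \ref{lem:critical} we may assume that there is no critical inner edge, so every edge of $F-D$ has type 1 or 2. Lemma \ref{lem:two}, applied to two disjoint inner edges, always gives $\Omega(n^{\alpha-2})$. This is the required bound in case (ii).

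In case (i), take two disjoint edges of $F-D$. Lemma \ref{lem:two} gives $\Omega(n^\alpha)$ unless they are type 2 edges $xy$ and $x'y'$ whose ends $x,x'\in W$ are adjacent. Assume that they are. Any further neighbor of $x$ or $x'$ is in $W$, and hence outside $D$. So if $F-D$ had no edges besides those of the path $yxx'y'$, this path would be a component of $F$, which is excluded. Let $g$ be another edge of $F-D$. If $g$ has type 1, then it is disjoint from $xy$ or from $x'y'$. If $g$ has type 2, then it is disjoint from both, and its end in $W$ is not adjacent to both $x$ and $x'$. Either way, Lemma \ref{lem:two} applies with $j=0$ to $g$ and one of $xy,x'y'$.

In case (iii), suppose first that $F-D$ has no edges. As we are not in case (ii), some $u\in A$ has degree two and is not the center of a component $P_3$. Then $u$ lies on an inner edge, and Lemma \ref{lem:degtwo} applies. Suppose next that $F-D$ has an edge $e=uv$. If some inner edge is disjoint from $e$, then Lemma \ref{lem:two} applies with $j\le1$. Otherwise the two disjoint inner edges have the form $uu'$ and $vv'$. Then $e$ is inner, so it has type 1. The vertex $u'$ lies on an edge disjoint from $e$. This edge is not inner, so $u'$ is adjacent to a leaf and $u'\in W$. Likewise $v'\in W$. So $uu'$ and $vv'$ have type 1, and Lemma \ref{lem:two} applies to them.

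\smallskip

For the upper bounds we use Proposition \ref{prop:upper}. Taking $X=\emptyset$ gives $O(n^\alpha)$, which settles case (i).

In case (ii), take $X=D$ and let $Y$ be an obstacle. Every edge of $F-(D\setminus Y)$ has an end in $Y$. So $Y$ contains two vertices $x,y$ that lie on disjoint edges, and in particular they are not in the same component $P_3$. We claim that $F-x-y$ has a matching covering $A$. The center of a component $P_3$ keeps at least one of its leaves. If $S$ is a nonempty subset of $A$ in any other component, then the forest spanned by $S\cup N(S)$ has at least $3|S|$ edges, so $|N(S)|\ge2|S|+1\ge|S|+2$. The claim follows from Hall's theorem. Hence $\alpha(F-Y)\le\alpha(F-x-y)\le t-2-|A|=\alpha-2$.

In case (iii), note that $\alpha(F-Y)\le\alpha-1$ whenever $Y$ meets $D$. If $F-D$ has no two disjoint edges, take $X=D$. Every obstacle is then nonempty, and we are done. Otherwise the edges of $F-D$ form a component $P_4$ of $F$, and we let $X$ consist of $D$ and the two ends of this path. An obstacle that avoids $D$ must contain both ends, and deleting them also lowers the independence number.
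\end{proof}

We turn to the remaining forests.

\begin{rstB}
If $F$ is not a star and has no two disjoint inner edges, then $\exr{F}{F}=\Theta(n^\rho)$. Here $\rho$ is $\ell+2-s_1-s_2$ in case (i), $\ell+1-\min\{s_1,p+r\}$ in case (ii), and $\ell+1-\min\{s_1,q(T)\}$ in case (iii), apart from the stated exception, where $\rho=\ell+1$.
\end{rstB}

\begin{proof}
Let $L$ be the set of leaves, let $L(v)$ be the set of leaves adjacent to $v$, and let $z_i$ be the center of the $i$th star. In case (ii), let $u,v$ be the centers of $T$. In case (iii), let $uv_1,\dots,uv_d$ be the inner edges of $T$, with $|L(v_1)|=q=q(T)$. We have $\alpha=\ell+1$ if we are in case (iii) and $L(u)=\emptyset$, and $\alpha=\ell$ otherwise.

We begin with the lower bounds. In the exceptional case, Lemma \ref{lem:two} applied to two single-edge components gives $\Omega(n^\alpha)=\Omega(n^{\ell+1})$. For the other bounds we blow up $F$ outside $U=V(F)\setminus(L\cup Z)$, for four choices of $Z$. The $i$th star becomes one large star if $z_i\notin Z$, and $b$ small stars if $z_i\in Z$. A star can contain at most one component of a copy of $F$.

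In case (i), take $Z=\{z_1,z_2\}$. Then $F-U$ has $\ell+2-s_1-s_2$ components. Color all the small stars properly with colors from $\{1,\dots,s_2\}$. There are only $m-2$ large stars, so any copy of $F$ has two components inside small stars. These have at least $s_1+s_2>s_2$ edges in total, so the copy is not rainbow.

In cases (ii) and (iii) with $m\ge1$, take $Z=\{z_1\}$. Then $F-U$ has $\ell+1-s_1$ components. Color each small star with $1,\dots,s_1$, and give color $1$ to one inner edge of $T$. The part of the blow-up over $T$ is a tree $B_T$ with the same inner edges as $T$, and all other components are stars. So in any copy of $F$, the component isomorphic to $T$ lies in $B_T$ and uses all of its inner edges. The ends of these edges cover $B_T$, so no other component lies in $B_T$. There are only $m-1$ large stars, so some component lies in a small star. It has at least $s_1$ edges, and therefore color $1$ is repeated.

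In case (ii), take $Z=\{u,v\}$. Then $F-U$ has $\ell+1-p-r$ components. The blow-up consists of stars and disjoint copies of $T$. If we give two disjoint edges of each copy the same color, there is no rainbow $T$.

In case (iii), take $Z=\{v_1\}$. Then $F-U$ has $\ell+1-q$ components. Color the pendant edges at each $v_1^i$ with $1,\dots,q$, and give $uv_2$ color $1$. Suppose that there is a rainbow copy of $T$. Its center is $u$, the only vertex of the blow-up with two neighbors of degree at least two. The $d$ non-leaf neighbors of the center are among $v_2,\dots,v_d,v_1^1,\dots,v_1^b$, and each of them carries at least $q$ leaves. Any $v_1^i$ among them uses all the colors $1,\dots,q$, so there is at most one such vertex. Hence there is exactly one, and $v_2$ is used as well. Then color $1$ is repeated, a contradiction. This completes the lower bounds.

\smallskip

For the upper bounds, apply Proposition \ref{prop:upper} with $X=L\cup\{u\}$ if we are in case (iii) and $L(u)=\emptyset$, and with $X=L$ otherwise. Let $Y$ be an obstacle. By (a), $Y$ contains each set $L(w)$ or is disjoint from it. Note that deleting $L(z_i)$ lowers the independence number by $s_i-1$.

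In case (i), $Y$ contains the leaves of two stars by (b), so $\alpha(F-Y)\le\ell+2-s_1-s_2$. In case (ii), $Y$ contains some $L(z_i)$ or it contains $L(u)\cup L(v)$. Accordingly, $\alpha(F-Y)$ is at most $\ell+1-s_1$ or at most $\ell+1-p-r$.

In case (iii), if $Y$ contains some $L(v_j)$, then $\alpha(F-Y)\le\ell+1-|L(v_j)|\le\ell+1-q$. Otherwise all edges of $T$ that remain in $F-(X\setminus Y)$ contain $u$, so $Y$ contains some $L(z_i)$. If $L(u)\ne\emptyset$ or $u\in Y$, this gives $\alpha(F-Y)\le\ell+1-s_1$. The last possibility is that $L(u)=\emptyset$ and $u\in X\setminus Y$. Then no edge of $T$ remains, so $Y$ contains the leaves of two stars, and $\alpha(F-Y)\le\ell+3-s_1-s_2$. This is at most $\ell+1-s_1$ if $s_2\ge2$, and it equals $\ell+1$ if $s_2=1$.
\end{proof}

Theorem \ref{thm:trees} follows from Theorem \ref{thm:small}(iii) with $m=0$ when the diameter is four, and from Theorem \ref{thm:large} when it is larger.

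\begin{proof}[Proof of Corollary \ref{cor:half}]
As $\rho$ is an integer, it suffices to show that $2\rho\ge t-1$. If $T$ has diameter four, with $d$ inner edges and $q=q(T)$, then $t=\ell+d+1$ and $\ell\ge dq$. Hence
\[
2\rho-(t-1)=\ell+2-2q-d\ge(d-2)(q-1)\ge0.
\]
Suppose that the diameter is at least five. If $\rho=\alpha$, we use $\alpha\ge t/2$. If $\rho=\alpha-1$, then $D\ne\emptyset$, since $T$ itself has two disjoint edges. So $T$ has no perfect matching, and $\alpha\ge(t+1)/2$. If $\rho=\alpha-2$, then $t-1=\sum_{v\in A}\deg_T(v)\ge3|A|$, and $|A|\ge2$ as $T$ is not a star. Thus $2\rho=2t-2|A|-4\ge t+|A|-3\ge t-1$. Finally, Theorem \ref{thm:trees} gives $\rho=\lfloor t/2\rfloor$ for $P_t$.
\end{proof}

\section{Subdivided cliques}
\label{sec:cliques}

Denote the branch vertices of $H_s$ by $u_1,\dots,u_s$, and the vertex subdividing $u_iu_j$ by $a_{ij}=a_{ji}$. The coloring in the lower bound below is a restriction of the coloring of the hypercube by directions, which was used for rainbow cycles in \cite{KMSV}.

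\begin{rstC}
If $s\ge5$, then $\exr{H_s}{P_6}=\Theta(n^{s/2})$.
\end{rstC}

\begin{proof}
For the lower bound, take $H_m$ with $m=\lfloor\sqrt n\rfloor$, and give the edge $u_ia_{ij}$ color $j$. This coloring is proper. Every $P_6$ contains a subpath $u_ia_{ij}u_ja_{jk}u_k$, whose first and last edges both have color $j$. The graph has at most $n$ vertices and at least $\binom ms=\Omega(n^{s/2})$ copies of $H_s$.

For the upper bound, let $G$ be an $n$-vertex graph with a proper edge-coloring $c$ and no rainbow $P_6$. Consider any copy of $H_s$ in $G$, with its vertices named as above.

First, any two branch vertices have fewer than $36$ common neighbors in $G$. Suppose that this fails for $u_1,u_2$. In the path $u_3a_{23}u_2a_{12}u_1a_{14}$, both $a_{12}$ and $a_{14}$ are then flexible. Deleting them leaves two adjacent edges, so Lemma \ref{lem:flex} gives a rainbow $P_6$.

Second, the pairs $ij$ with $\deg_G(a_{ij})\ge36$ form a matching in $K_s$. Suppose that $a_{12}$ and $a_{13}$ both have degree at least $36$. As $c(u_1a_{12})\ne c(u_1a_{13})$, we may assume that $c(u_1a_{12})\ne c(a_{14}u_4)$. Choose $k\in\{2,3,5\}$ so that $c(u_4a_{4k})$ differs from $c(u_1a_{12})$ and $c(u_1a_{14})$. Then the path $a_{12}u_1a_{14}u_4a_{4k}$ is rainbow. Adding $u_2$ at its first vertex gives a copy of $P_6$ in which $u_2$ is flexible, and Lemma \ref{lem:flex} again gives a rainbow $P_6$.

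Define a graph $\Gamma$ on $V(G)$ by joining two vertices if they have a common neighbor of degree less than $36$ in $G$. Then $e(\Gamma)\le\binom{35}{2}n$. For $s\ge5$, removing a matching from $K_s$ leaves minimum degree at least $s/2$, and hence a Hamilton cycle by Dirac's theorem. So the branch vertices of every copy of $H_s$ span a cycle of length $s$ in $\Gamma$. If $\lambda_1,\dots,\lambda_n$ are the adjacency eigenvalues of $\Gamma$, then the number of such cycles is at most
\[
\sum_i\lambda_i^s\le\Big(\sum_i\lambda_i^2\Big)^{s/2}=(2e(\Gamma))^{s/2}=O(n^{s/2}).
\]
By the first observation, a given set of branch vertices belongs to at most $36^{\binom s2}$ copies of $H_s$, and the bound follows.
\end{proof}

\section{Concluding remarks and Open problems}
\label{sec:open}

The order of magnitude of $\exr{F}{F}$ is now known for every forest $F$, and it is always attained by a colored blow-up of $F$. We close with three questions that our methods do not answer.

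\begin{itemize}
\item What is the leading constant? We made no attempt to optimize constants, and it would be interesting to find the asymptotics already for paths.

\item Which exponents can $\exr{H}{T}$ have when $T$ is a tree and $H$ is arbitrary? Theorem \ref{thm:half} gives every odd multiple of $1/2$ from $5/2$ on. We do not know whether other denominators occur, or whether the order of magnitude is always a power of $n$.

\item The authors of \cite{GMMP} suspect that, with few exceptions, $\exr{F}{F}$ grows fast with $|V(F)|$ for general graphs $F$ as well. When $F$ has a cycle, the host graph can have a superlinear number of edges, and the proof of Proposition \ref{prop:upper} no longer applies. A natural next case is that of graphs with exactly one cycle.
\end{itemize}

\end{document}
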